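\documentclass[11pt, a4paper, notitlepage]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cnd}{Condition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MISE}{\operatorname{MISE}}
\newcommand{\av}{\operatorname{av}}
\def\ex{{\rm E\,}}

\begin{document}
\title{Exact minimax risk for the L\'evy density of a discretely observed jump diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A L\'evy process of finite jump activity with an unknown triplet $(\gamma,\sigma^2,\rho)$ is observed at $n$ equidistant times. For every $\beta>0$ we find the exact asymptotics of the minimax mean integrated square error for $\rho$ over a Sobolev ball of order $\beta.$ No symmetry, moment or tail condition is imposed, and the drift is arbitrary. For $\beta\geq1/2$ the constant is an explicit algebraic function of $\beta,$ attained by an estimator that uses none of the parameters of the class. For $\beta<1/2$ the positivity of $\rho$ makes the constant strictly smaller than this function, and for $\beta$ just below $1/2$ sharp adaptation is impossible.
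\end{abstract}

\section{Introduction}

The sum of a linear drift, a Brownian motion and an independent compound Poisson process is the basic example of a L\'evy process with both continuous and discontinuous motion. If the jumps have a density, then an increment over unit time has characteristic function $\phi_\theta=e^{\psi_\theta},$ where
\begin{equation}\label{lk}
\psi_\theta(t)=i\gamma t-\frac{\sigma^2t^2}{2}-\lambda+\phi_\rho(t),\qquad \phi_\rho(t)=\int e^{itx}\rho(x)dx .
\end{equation}
Here $\theta=(\gamma,\sigma^2,\rho)$ is the characteristic triplet, $\rho\geq0$ is the L\'evy density and $\lambda=\int\rho<\infty.$ Observing the process at times $1,\ldots,n$ amounts to observing i.i.d.\ increments $X_1,\ldots,X_n.$ We wish to recover $\rho,$ and we judge an estimator by $\MISE[\hat\rho]=\ex\int(\hat\rho-\rho)^2.$

Our starting point is the paper of Gugushvili \cite{G09}. Its main result, Theorem 3.1, is the bound $\MISE\lesssim(\log n)^{-\beta}$ over a Sobolev class of order $\beta,$ under four further restrictions: $\rho$ is symmetric, and $|\gamma|,$ the second moment of the jump size and $\int|t|^\beta|\phi_\rho(t)/\lambda|dt$ are all bounded. Theorem 4.1 there is a lower bound of the same order for $\beta\geq1/2,$ but over a larger class.

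The pointwise risk in this model was later treated in \cite{G12} under a twelfth moment condition. Minimum distance estimators for general L\'evy processes were introduced in \cite{NR}, and adaptive procedures appear in \cite{Kap,Tr}. The spectral method of \cite{BR06} and its convergence rates are surveyed in \cite{BR15}. For compound Poisson processes without a Brownian part, adaptive estimators are given in \cite{DK} and, under a logarithmic moment condition, in \cite{Coca}. These results concern rates. Exact constants are known in the related problem of deconvolution with a known supersmooth error law, see \cite{Efr,BT}. We know of no exact constant for the MISE in the model \eqref{lk}.

In the present work we drop all four restrictions and determine the constant. Over the triplets with $\sigma\leq\Sigma,$ $\lambda\leq\Lambda$ and $\frac1{2\pi}\int|t|^{2\beta}|\phi_\rho|^2\leq R,$ the minimax risk is
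\[
(1+o(1))\,K(\beta)\,R\left(\frac{\Sigma^2}{\log n}\right)^{\beta}
\]
for every $\beta>0.$ The number $K(\beta)$ is the value of the extremal problem \eqref{K} below. If $\beta\geq1/2,$ and only then, it equals
\begin{equation}\label{kappa}
\kappa(\beta)=\frac{2\beta+3}{15}\left(4\beta^2+6\beta+5+2\beta\sqrt{4\beta^2+12\beta+14}\right).
\end{equation}
For example, $K(1)=5+\frac23\sqrt{30}\approx8.65$ and $K(2)\approx29.1.$ If $\gamma,\sigma$ and $\lambda$ were known, the constant would be $1.$

The data reveal $\psi_\theta$ almost exactly for $|t|<\sqrt{\log n}/\sigma,$ and so reveal $\phi_\rho$ there up to a quadratic polynomial. What remains is a problem of optimal recovery in the sense of \cite{MR}, with a positivity constraint. The first difficulty is the passage from $\phi_\theta$ to $\psi_\theta.$ Without a tail condition the empirical characteristic function is not uniformly close to $\phi_\theta,$ so its distinguished logarithm cannot be used. We show instead that the logarithm is stable in mean square on the set of L\'evy characteristic functions itself.

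Section \ref{elim} contains this stability result. In Section \ref{est} we define the estimators, state the main theorem and evaluate $K(\beta).$ Section \ref{low} deals with lower bounds, and Section \ref{proofs} with proofs.

\section{Elimination of $\sigma,\lambda$ and $\gamma$}\label{elim}

We write $\phi_g$ for the Fourier transform of $g$ and $\|g\|$ for its $L^2$ norm, and we put
\[
\|g\|_\beta^2=\frac1{2\pi}\int|t|^{2\beta}|\phi_g(t)|^2dt,\qquad |y|_T^2=\frac1{2\pi}\int_{-T}^T|y(t)|^2dt .
\]
The space of real $g\in L^2$ with $\|g\|_\beta<\infty$ is denoted by $H^\beta.$ Fix $\beta,R,\Lambda,\Sigma>0.$

\begin{cnd}\label{c1}
The L\'evy density satisfies $\lambda\leq\Lambda$ and $\|\rho\|_\beta^2\leq R.$
\end{cnd}
\begin{cnd}\label{c2}
The volatility satisfies $0\leq\sigma\leq\Sigma.$ The drift $\gamma\in\R$ is arbitrary.
\end{cnd}

Let $\Theta=\Theta(\beta,R,\Lambda,\Sigma)$ be the set of such triplets. On $\Theta$ we have $\|\rho\|^2\leq R+\Lambda^2/\pi.$ With $R=\Lambda^2C/(2\pi),$ where $C$ is the Sobolev constant of \cite{G09}, this set contains the classes of both Theorem 3.1 and Theorem 4.1 of that paper.

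The scalar parameters enter \eqref{lk} through the real vector space
\[
\PP=\{c_0+ic_1t+c_2t^2:\ c_0,c_1,c_2\in\R\}.
\]
We therefore measure discrepancies by $\Delta_T(g)=\min_{p\in\PP}|\phi_g-p|_T.$

\begin{thm}\label{stab}
There is an absolute constant $c$ with the following property. If two triplets $\theta,\theta'$ satisfy $\lambda,\lambda'\leq\Lambda$ and $\sigma,\sigma'\leq\Sigma,$ then for every $T>0$
\[
\Delta_T(\rho-\rho')\leq e^{c(1+\Lambda^2)+\Sigma^2T^2/2}\,|\phi_\theta-\phi_{\theta'}|_T .
\]
\end{thm}

To apply this we need an estimator of $\phi_\theta$ that belongs to the model. As in \cite{NR}, we use a minimum distance fit to $\phi_{emp}(t)=n^{-1}\sum_je^{itX_j}.$ Given a set $\Theta'$ of triplets and $\tau\geq1,$ fix a sequence in $\Theta'$ whose characteristic functions are $|\cdot|_\tau$-dense among those of $\Theta'.$ The \emph{pilot} $\tilde\theta=(\tilde\gamma,\tilde\sigma^2,\tilde\rho)$ is the first term of this sequence whose distance $|\phi_{emp}-\phi_{\tilde\theta}|_\tau$ is within $n^{-1/2}$ of the infimum over $\Theta'.$ For $\theta\in\Theta'$ we have $|\phi_{\tilde\theta}-\phi_\theta|_\tau\leq2|\phi_{emp}-\phi_\theta|_\tau+n^{-1/2},$ whence
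\begin{equation}\label{pilot}
\ex|\phi_{\tilde\theta}-\phi_\theta|_\tau^2\leq5\tau/n .
\end{equation}
The pilot takes countably many values. Our estimators are functions of it, and are therefore measurable.

\section{Estimation of $\rho$}\label{est}

Write $\av_j$ for the average over $j=1,\ldots,m,$ and put
\[
V(g_1,\ldots,g_m)=\av_j\|g_j-\av_kg_k\|^2=\frac1{m^2}\sum_{j<k}\|g_j-g_k\|^2 .
\]
Let $\NN$ consist of those $h\in H^\beta$ for which $\phi_h$ coincides on $[-1,1]$ with an element of $\PP.$ Call a finite family $g_1,\ldots,g_m\in H^\beta$ \emph{compatible} if $g_j\geq0$ and $g_j-g_k\in\NN$ for all $j,k.$ Repetitions are allowed. Define
\begin{equation}\label{K}
K(\beta)=\sup\{V(g_1,\ldots,g_m):\ (g_j)\text{ is compatible},\ \max_j\|g_j\|_\beta\leq1\}.
\end{equation}
Throughout, $\ell=\log n,$ $r_n=(\Sigma^2/\ell)^\beta,$ and $n$ is large.

Our first estimator averages a widely spread collection of densities that fit the data. Let $T=(\ell-\sqrt\ell)^{1/2}/\Sigma,$ $m=\lceil\ell\rceil$ and $\delta=m^{-2}.$ Take the pilot with $\Theta'=\Theta$ and $\tau=T.$ Let $S$ be the set of densities $\rho'$ that satisfy Condition \ref{c1} and
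\[
\Delta_T(\rho'-\tilde\rho)\leq\delta R^{1/2}T^{-\beta}.
\]
Choose $\rho_1,\ldots,\rho_m\in S$ with $V(\rho_1,\ldots,\rho_m)$ within $\delta T^{-2\beta}$ of its supremum over $S^m,$ and set $\hat\rho_n=\av_j\rho_j.$ The following is our main result.

\begin{thm}\label{main}
For all $\beta,R,\Lambda,\Sigma>0,$
\[
\lim_{n\to\infty}r_n^{-1}\sup_{\Theta}\MISE[\hat\rho_n]=\lim_{n\to\infty}r_n^{-1}\inf_{\check\rho_n}\sup_\Theta\MISE[\check\rho_n]=K(\beta)R,
\]
where the infimum is over all estimators based on $X_1,\ldots,X_n.$
\end{thm}

The next theorem evaluates the constant.

\begin{thm}\label{value}
\begin{enumerate}
\item[(i)] If $\beta\geq1/2,$ then $K(\beta)=\kappa(\beta).$
\item[(ii)] If $\beta<1/2,$ then $1\leq K(\beta)<\kappa(\beta).$ Moreover, $K(\beta)\to\kappa(1/2)\approx3.62$ as $\beta\uparrow1/2.$
\item[(iii)] There is $\beta_0>0$ such that $K(\beta)=1$ for all $\beta\leq\beta_0.$
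\end{enumerate}
\end{thm}

Thus for very rough densities nothing is lost by not knowing $\gamma,\sigma$ and $\lambda.$ We have no closed expression for $K$ on $(\beta_0,1/2).$

The estimator $\hat\rho_n$ depends on $\beta,R,\Lambda$ and $\Sigma.$ We now construct one that does not. It removes the polynomial part by weighted least squares, in the spirit of \cite{BR06}, with a weight chosen from the data. Put $\Lambda_n=\log\ell$ and $\nu=(\log\ell)^{1/2}.$ Take the pilot with $\tau=\ell$ over all triplets with $\lambda\leq\Lambda_n,$ and let
\begin{equation}\label{Tad}
T=\min\{\ell,(\ell-3\sqrt\ell)^{1/2}/\tilde\sigma\},\qquad y=\phi_{\tilde\rho}.
\end{equation}
For $\alpha\geq0$ let $\Pi_\alpha$ be the orthogonal projection onto $\PP$ for the real inner product $\Re\int_{-T}^T|t|^{2\alpha}y_1\overline{y_2}\,dt.$ The residual
\[
J(\alpha)=\frac1{2\pi}\int_{-T}^T|t|^{2\alpha}|y-\Pi_\alpha y|^2dt
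\]
is continuous in $\alpha.$ Let $\hat\alpha$ be the largest $\alpha\in[0,\nu]$ with $J(\alpha)\leq\log\ell,$ or zero if there is none. Define
\begin{equation}\label{adest}
\rho_n^*(x)=\frac1{2\pi}\int_{-T}^Te^{-itx}(y-\Pi_{\hat\alpha}y)(t)dt .
\end{equation}

\begin{thm}\label{adapt}
For all $\beta,R,\Lambda,\Sigma>0,$
\[
\limsup_{n\to\infty}r_n^{-1}\sup_{\Theta(\beta,R,\Lambda,\Sigma)}\MISE[\rho_n^*]\leq\kappa(\beta)R .
\]
\end{thm}

Hence $\rho^*_n$ is asymptotically minimax, constant included, on all classes with $\beta\geq1/2$ at once. On the other classes it is within a factor $\kappa(1/2)$ of the minimax risk. Both estimators involve an infinite-dimensional minimisation, and we do not address their computation.

\section{Lower bounds for estimation of $\rho$}\label{low}

Every compatible family gives a lower bound. We allow its members to lie in different balls.

\begin{thm}\label{lower}
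Let $g_1,\ldots,g_m$ be compatible and let $R_j>\|g_j\|_\beta^2.$ Then
\[
\liminf_{n\to\infty}r_n^{-1}\inf_{\check\rho_n}\av_j\sup_{\Theta(\beta,R_j,\Lambda,\Sigma)}\MISE[\check\rho_n]\geq V(g_1,\ldots,g_m).
\]
For any $\Gamma>0$ this remains true if the $j$th supremum is restricted to triplets with $|\gamma|\leq\Gamma,$ $\sigma>0,$ $\lambda>0$ and $\|\rho/\lambda\|_\beta^2\leq R_j/\Lambda^2.$
\end{thm}

By the last sentence, the minimax risk over the class in Theorem 4.1 of \cite{G09} is $(1+o(1))K(\beta)\Lambda^2Cr_n/(2\pi).$ We make no claim about the exact constant on the smaller class in Theorem 3.1 of \cite{G09}.

One might hope for a single estimator that attains the constant of Theorem \ref{main} on every class. No such estimator exists, even if $\beta,\Lambda$ and $\Sigma$ are given.

\begin{thm}\label{noadapt}
There is $\beta_1<1/2$ with the following property. For each $\beta\in(\beta_1,1/2)$ there are $R_1,R_2>0$ such that
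\[
\liminf_{n\to\infty}\inf_{\check\rho_n}\max_{j=1,2}\ \sup_{\Theta(\beta,R_j,\Lambda,\Sigma)}\frac{\MISE[\check\rho_n]}{K(\beta)R_jr_n}>1 .
\]
\end{thm}

Whether sharp adaptation is possible for $\beta\leq\beta_1$ is left open. Finally, we record the cost of each scalar parameter.

\begin{thm}\label{known}
Let $\beta\geq1/2.$ Suppose that some of $\gamma,\sigma,\lambda$ are known to equal $0,\Sigma,\Lambda,$ respectively. The minimax risk over the resulting subset of $\Theta$ is $(1+o(1))kRr_n,$ where
\[
k=\begin{cases}
\kappa(\beta)&\text{if $\lambda$ and $\sigma$ are unknown,}\\
1+2\beta&\text{if $\lambda$ is unknown and $\sigma$ is known,}\\
1+2\beta/3&\text{if $\lambda$ is known and $\gamma$ is unknown,}\\
1+2\beta/5&\text{if only $\sigma$ is unknown,}\\
1&\text{if all three are known.}
\end{cases}
\]
\end{thm}

\section{Proofs}\label{proofs}

We begin with three lemmas. Let $d(x)$ be the distance from $x\in\R$ to the nearest integer, and let $\|\mu\|_{TV}$ be the total variation norm of a complex measure. The idea of an induction on this norm over almost integer-valued functions comes from work on the idempotent theorem, see \cite{GS}. Here closeness to the integers is measured in mean square on an interval.

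\begin{lem}\label{rigid}
Let $N\geq0$ be an integer and let $I$ be a compact interval. Suppose that $u:I\to\R$ is given by $u(t)=\int e^{itx}\mu(dx),$ where $\|\mu\|_{TV}^2\leq N/128.$ Then for some integer $k$
\[
\|u-k\|_{L^2(I)}\leq3\cdot6^N\|d(u)\|_{L^2(I)} .
\]
\end{lem}

\begin{proof}
We use induction on $N,$ the case $N=0$ being trivial. Put $\varepsilon=\|d(u)\|_{L^2(I)}$ and $\omega(s)=\int|e^{isx}-1|\,|\mu|(dx).$ The function $\omega$ is continuous and even, $\omega(0)=0,$ and $|u(t+s)-u(t)|\leq\omega(s).$

Suppose that $\omega<1/4$ on $[0,|I|/2].$ Let $k$ be an integer nearest to the value of $u$ at the midpoint of $I.$ Then $|u-k|\leq3/4$ on $I,$ so $|u-k|\leq3d(u),$ and we are done.

Otherwise $\omega(s)=1/4$ for some $s\in(0,|I|/2].$ Put $I'=I\cap(I-s),$ so that $I=I'\cup(I'+s).$ On $I'$ the function $w=u(\cdot+s)-u$ satisfies $|w|\leq1/4.$ Therefore $|w|=d(w)\leq d(u(\cdot+s))+d(u),$ and $\|w\|_{L^2(I')}\leq2\varepsilon.$ The function $u'=u+w/2$ satisfies $\|d(u')\|_{L^2(I')}\leq2\varepsilon$ and is the transform of $\mu'(dx)=\frac12(1+e^{isx})\mu(dx).$ Since $\frac12|1+e^{isx}|\leq1-\frac18|e^{isx}-1|^2,$ the Cauchy--Schwarz inequality gives
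\[
\|\mu'\|_{TV}\leq\|\mu\|_{TV}-\frac{\omega(s)^2}{8\|\mu\|_{TV}} .
\]
Hence $\|\mu'\|_{TV}^2\leq\|\mu\|_{TV}\|\mu'\|_{TV}\leq(N-1)/128.$ By induction, $\|u'-k\|_{L^2(I')}\leq6^N\varepsilon$ for some integer $k.$ Both $u$ and $u(\cdot+s)$ are within $\varepsilon$ of $u'$ in $L^2(I').$ It follows that $\|u-k\|_{L^2(I)}\leq2(6^N+1)\varepsilon\leq3\cdot6^N\varepsilon.$
\end{proof}

\begin{lem}\label{eigen}
The maximum over $\PP\setminus\{0\}$ of $Q(p)=\int_{-1}^1|p|^2/\int_{-1}^1|t|^{2\beta}|p|^2$ is $\kappa(\beta).$ For $\beta=1/2$ the maximisers are the multiples of $1-(6-\sqrt{21})t^2,$ and the other two eigenvalues of $Q$ are less than $2.$ If $(g_j)$ is compatible, $b=\av_jg_j$ and $h_j=g_j-b,$ then
\begin{equation}\label{split}
\av_j\|g_j\|_\beta^2=\|b\|_\beta^2+\av_j\|h_j\|_\beta^2,\qquad V=\av_j\|h_j\|^2\leq\kappa(\beta)\av_j\|h_j\|_\beta^2 .
\end{equation}
In particular, $K(\beta)\leq\kappa(\beta).$
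\end{lem}

\begin{proof}
Put $s=2\beta.$ The even and odd parts of $p$ are orthogonal for both quadratic forms. The odd part gives the eigenvalue $(s+3)/3,$ which is less than $Q(1)=s+1.$ The even part gives the roots $z$ of
\[
\Big(1-\frac z{s+1}\Big)\Big(\frac15-\frac z{s+5}\Big)=\Big(\frac13-\frac z{s+3}\Big)^2,
\]
namely $\frac{s+3}{15}\big(s^2+3s+5\pm s\sqrt{s^2+6s+14}\big).$ The larger root is \eqref{kappa}. For $s=1$ the roots are $\frac4{15}(9\pm\sqrt{21}),$ and substitution gives the stated eigenvector. Since $|t|^{2\beta}\geq1$ outside $[-1,1],$ every $h\in\NN$ satisfies $\|h\|^2\leq\kappa(\beta)\|h\|_\beta^2.$ As $h_j\in\NN$ and $\av_jh_j=0,$ this yields \eqref{split}.
\end{proof}

The third lemma shows how positivity restricts the polynomial part when $\beta<1/2.$

\begin{lem}\label{pos}
For every $\eta>0$ there is $C_\eta$ with the following property. If $0<\beta<1/2,$ $h\in\NN,$ $b\in H^\beta,$ $b\geq0$ and $h\geq-b,$ then
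\[
|\phi_h|_1^2\leq\frac{\eta}{2\pi}\int_{|t|>2}|\phi_h|^2+\frac{C_\eta}{1-2\beta}\|b\|_\beta^2 .
\]
\end{lem}

\begin{proof}
Let $s(x)=\sin(x/8)/x$ and $W(x)=x^4(s(x)^6+s(x-4\pi)^6).$ Then $W$ is integrable, $W(x)\gtrsim x^4/(1+x^6),$ and $\phi_W$ is bounded and supported in $[-1,1].$ Since $W(0)=W'(0)=W''(0)=0,$ Parseval's identity gives $\int hW=0.$ From $|h|\leq h+2b$ and the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{hW}
\int|h|W\leq2\int bW\lesssim\|b\|_\beta\Big(\int_{-1}^1|t|^{-2\beta}dt\Big)^{1/2}\lesssim\frac{\|b\|_\beta}{\sqrt{1-2\beta}} .
\end{equation}

Fix a smooth even function $\zeta\geq0,$ not identically zero, supported in $[-1,1].$ Let $f_1,f_2,f_3$ have Fourier transforms $\zeta,it\zeta,t^2\zeta.$ By equivalence of norms on $\PP,$ we have $|\phi_h|_1\lesssim\max_j|\int hf_j|.$ Fix also a real Schwartz function $v$ with $v(x)=1+O(x^4)$ at zero and with $\phi_v$ supported in $\{2\leq|t|\leq3\}.$

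For $M\geq2$ write $f_j=f_j(1-v(M\cdot))+f_jv(M\cdot).$ The first term is bounded in absolute value by $C(M)W.$ The second has $L^2$ norm $O(M^{-1/2}),$ and its Fourier transform vanishes on $[-2,2].$ Thus
\[
|\phi_h|_1\lesssim C(M)\int|h|W+M^{-1/2}\Big(\int_{|t|>2}|\phi_h|^2\Big)^{1/2},
\]
with an absolute implied constant. Take $M$ large and use \eqref{hW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $I=[-T,T],$ $z=\psi_\theta-\psi_{\theta'}$ and $u=\Im z/(2\pi).$ For $x\geq0$ and real $\xi,$
\[
|e^{x+i\xi}-1|^2=(e^x-1)^2+4e^x\sin^2(\xi/2)\geq x^2+d(\xi/(2\pi))^2 .
\]
Both $|\phi_\theta|$ and $|\phi_{\theta'}|$ are at least $e^{-2\Lambda-\Sigma^2T^2/2}$ on $I.$ Dividing $\phi_\theta-\phi_{\theta'}$ by the one of smaller modulus, we see that the $L^2(I)$ norms of $\Re z$ and of $d(u)$ are at most
\[
\varepsilon:=e^{2\Lambda+\Sigma^2T^2/2}\|\phi_\theta-\phi_{\theta'}\|_{L^2(I)} .
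\]

Write $u(t)=at+v(t),$ where $a=(\gamma-\gamma')/(2\pi)$ and $v=\Im\phi_{\rho-\rho'}/(2\pi).$ The function $v$ is the transform of a measure of norm at most $\Lambda.$ On an interval $J$ with midpoint $t_0,$ the function $t-t_0$ agrees with a triangular wave whose Fourier coefficients have absolute sum $|J|/2.$ If $|a||J|\leq14\Lambda,$ then $u$ minus a suitable integer is therefore, on $J,$ the transform of a measure of norm at most $8\Lambda+1.$ Lemma \ref{rigid} gives an integer $k_J$ with
\begin{equation}\label{kJ}
\|u-k_J\|_{L^2(J)}\leq A\|d(u)\|_{L^2(J)},\qquad A=3\cdot6^{\lceil128(8\Lambda+1)^2\rceil}.
\end{equation}
Put $p_0=\lambda-\lambda'+(\sigma^2-\sigma'^2)t^2/2.$

If $|a||I|\leq14\Lambda,$ take $J=I.$ As $u$ is odd, $\|u\|_{L^2(I)}\leq\|u-k_I\|_{L^2(I)}\leq A\varepsilon.$ With $p=p_0-i(\gamma-\gamma')t$ we have $\phi_{\rho-\rho'}-p=\Re z+2\pi iu.$

Otherwise, divide $I$ into intervals $J$ with $7\Lambda\leq|a||J|\leq14\Lambda.$ On each of them
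\[
\|at-k_J\|_{L^2(J)}\geq|a||J|^{3/2}/\sqrt{12}\geq2\Lambda|J|^{1/2}\geq2\|v\|_{L^2(J)},
\]
so $\|v\|_{L^2(J)}\leq\|u-k_J\|_{L^2(J)}.$ Summing the squares in \eqref{kJ} gives $\|v\|_{L^2(I)}\leq A\varepsilon.$ With $p=p_0$ we have $\phi_{\rho-\rho'}-p=\Re z+2\pi iv.$

In both cases $\|\phi_{\rho-\rho'}-p\|_{L^2(I)}\leq(1+2\pi A)\varepsilon,$ which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound follows from Theorem \ref{lower}, proved below, by scaling a nearly extremal family in \eqref{K} so that $\max_j\|g_j\|_\beta^2$ is just below $R.$ We prove the upper bound.

By Theorem \ref{stab}, \eqref{pilot} and Markov's inequality,
\[
\sup_\Theta\operatorname{P}(\rho\notin S)\lesssim\frac{e^{\Sigma^2T^2}T^{2\beta+1}}{n\delta^2}=e^{-\sqrt\ell}m^4T^{2\beta+1}=o(r_n).
\]
The loss is bounded on $\Theta,$ so this event can be ignored.

Let $\rho\in S$ and $V=V(\rho_1,\ldots,\rho_m).$ Replacing $\rho_k$ by $\rho$ increases $V$ by at most $m^{-2}T^{-2\beta}.$ This means that
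\[
\sum_{j\neq k}\|\rho-\rho_j\|^2\leq\sum_{j\neq k}\|\rho_k-\rho_j\|^2+T^{-2\beta}.
\]
Sum over $k$ and use $\av_j\|\rho-\rho_j\|^2=\|\rho-\hat\rho_n\|^2+V.$ We get
\begin{equation}\label{jung}
\|\rho-\hat\rho_n\|^2\leq\frac{(m+1)V+T^{-2\beta}}{m-1}.
\end{equation}

To bound $V,$ put $g_j(x)=R^{-1/2}T^{\beta-1/2}\rho_j(x/T),$ and define $\tilde g$ from $\tilde\rho$ in the same way. Then
\[
\|g_j\|_\beta\leq1,\qquad\Delta_1(g_j-\tilde g)\leq\delta,\qquad V=RT^{-2\beta}V(g_1,\ldots,g_m).
\]
Thus there are real functions $e_j,$ with $\phi_{e_j}$ supported in $[-1,1]$ and $\|e_j\|_\beta\leq\|e_j\|\leq\delta,$ such that $g_j-\tilde g-e_j\in\NN.$

Subtracting $e_j$ may destroy positivity, which we restore as follows. Fix a Schwartz function $v_0$ with $\phi_{v_0}=1$ on $[-1,1],$ and a multiple $v$ of $(1+x^2)^{-1}$ with $v\geq|v_0|.$ Put $b=v*\sum_j|e_j|.$ Then $|e_j|=|v_0*e_j|\leq b.$ Also $\|b\|_\beta\lesssim m\delta=1/m,$ because $|t|^\beta\phi_v(t)$ is bounded. The family $(g_j-e_j+b)$ is therefore compatible, and its members have norm $\|\cdot\|_\beta$ at most $1+O(1/m).$ Since $\sqrt V$ is a seminorm that is unchanged by adding $b$ to every member,
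\[
V(g_1,\ldots,g_m)^{1/2}\leq K(\beta)^{1/2}(1+O(1/m))+\delta .
\]
As $T^{-2\beta}/r_n\to1,$ inequality \eqref{jung} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{value}]
We first show that $K(\beta)\geq1$ for all $\beta.$ Let $0<\eta<1$ and let $b\geq0$ be a nonzero Schwartz function with $\phi_b$ supported in $[-\eta,\eta].$ Put $h(x)=b(x)\cos((1+\eta)x).$ Then $\phi_h$ is supported in $\{1\leq|t|\leq1+2\eta\}$ and $\|b\|^2=2\|h\|^2.$ The pair $b\pm h$ is compatible, with $V=\|h\|^2$ and
\[
\|b\pm h\|_\beta^2\leq(2\eta^{2\beta}+(1+2\eta)^{2\beta})\|h\|^2 .
\]
Let $\eta\to0.$

(i) Multiply a maximiser of $Q$ by a smooth even cut-off that equals one on $[-1,1]$ and vanishes outside a slightly larger interval. This gives the Fourier transform of a Schwartz function $h\in\NN$ with $\|h\|^2/\|h\|_\beta^2$ as close to $\kappa(\beta)$ as we wish.

Put $w_A(x)=(1+x^2/A^2)^{-1},$ so that $\phi_{w_A}(t)=\pi Ae^{-A|t|}.$ Choose $c$ with $|h|\leq cw_1,$ and let $b_N=cN^{-1}\sum_{j=1}^Nw_{2^j}.$ Then $b_N\geq|h|.$ For $\beta\geq1/2$ and $A,A'\geq1,$ the inner product of $w_A$ and $w_{A'}$ associated with $\|\cdot\|_\beta$ is
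\[
\frac{\pi\Gamma(2\beta+1)AA'}{(A+A')^{2\beta+1}}\lesssim\min\{A/A',A'/A\}.
\]
Hence $\|b_N\|_\beta^2=O(1/N).$ The compatible pairs $b_N\pm h$ show that $K(\beta)\geq\|h\|^2/\|h\|_\beta^2.$ Together with Lemma \ref{eigen} this proves (i).

(ii) For the pairs just constructed with $\beta=1/2,$ the norms $\|b_N\pm h\|_\beta$ are continuous in $\beta.$ Since $K\leq\kappa$ and $\kappa$ is continuous, the statement about the limit follows.

Now fix $\beta<1/2$ and a compatible family with $\|g_j\|_\beta\leq1.$ In the notation of Lemma \ref{eigen}, $b\geq0$ and $h_j\geq-b.$ Let $L$ and $H$ be the contributions of $|t|\leq1$ and $|t|>1$ to $\av_j\|h_j\|_\beta^2.$ By \eqref{split}, $L+H+\|b\|_\beta^2\leq1.$ By Lemma \ref{pos}, $L\leq C(H+\|b\|_\beta^2)\leq C(1-L),$ where $C$ depends only on $\beta.$ Consequently
\[
V\leq\kappa(\beta)L+H\leq1+(\kappa(\beta)-1)\frac C{1+C}<\kappa(\beta).
\]

(iii) We have $1-|t|^{2\beta}\leq2\beta\log(1/|t|)$ for $|t|\leq1,$ and $1-|t|^{2\beta}\leq-\beta$ for $|t|>2.$ By equivalence of norms on $\PP,$ there is an absolute constant $c$ with
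\[
\|h_j\|^2-\|h_j\|_\beta^2\leq\beta\Big(c|\phi_{h_j}|_1^2-\frac1{2\pi}\int_{|t|>2}|\phi_{h_j}|^2\Big).
\]
By Lemma \ref{pos} with $\eta=1/c,$ the right-hand side is at most $cC_{1/c}\,\beta(1-2\beta)^{-1}\|b\|_\beta^2.$ This is at most $\|b\|_\beta^2$ when $\beta$ is below an absolute constant $\beta_0>0.$ Then \eqref{split} gives $V\leq\av_j\|g_j\|_\beta^2\leq1.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{adapt}]
All estimates are uniform over $\Theta,$ and $n$ is so large that $\Lambda\leq\Lambda_n$ and $1/\nu\leq\beta\leq\nu.$ Rescaling Lemma \ref{eigen}, we have for any $f$
\begin{equation}\label{proj}
|\Pi_\alpha f|_T^2\leq\frac{\kappa(\alpha)}{2\pi}\int_{-T}^T|t/T|^{2\alpha}|f|^2dt\leq\kappa(\alpha)|f|_T^2 .
\end{equation}
Put $z=y-\Pi_{\hat\alpha}y.$ Note that $|y|\leq\Lambda_n,$ that $\kappa(\hat\alpha)\lesssim\nu^3,$ and that $\sup_{[-T,T]}|p|\lesssim T^{-1/2}|p|_T$ for $p\in\PP.$ Thus \eqref{proj} yields
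\begin{equation}\label{supz}
\sup_{[-T,T]}|z|\lesssim(\log\ell)^2 .
\end{equation}
In particular, the loss is always $O(\ell^2).$ By \eqref{pilot}, the event $B_n=\{|\phi_{\tilde\theta}-\phi_\theta|_\ell^2>e^{\sqrt\ell}/n\}$ has probability at most $5\ell e^{-\sqrt\ell},$ so it contributes $o(r_n)$ to the risk. From now on we work on $B_n^c.$

\emph{The cut-off.} Let $\sigma_-\leq\sigma_+$ be the numbers $\sigma,\tilde\sigma$ in increasing order. Define $T_0$ as in \eqref{Tad} with $\sigma_-$ in place of $\tilde\sigma.$ Then $T_0\geq T,$ and $T_0\gtrsim\sqrt\ell$ because $\sigma_-\leq\Sigma.$ We claim that
\begin{equation}\label{sig}
(\sigma_+^2-\sigma_-^2)T_0^2\leq16\Lambda_n+8 .
\end{equation}
Suppose not. Then on $[T_0/2,T_0]$ one of $|\phi_\theta|,|\phi_{\tilde\theta}|$ is at least $e^{-2\Lambda_n-\sigma_-^2t^2/2},$ while the other is at most $e^{-1}$ times this quantity. This gives $|\phi_{\tilde\theta}-\phi_\theta|_\ell^2\gtrsim e^{3\sqrt\ell-4\Lambda_n}/n,$ which is impossible on $B_n^c$ for large $n.$

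By \eqref{sig}, $\tilde\sigma^2\leq\Sigma^2+o(1),$ and so $T^{-2\beta}\leq(1+o(1))r_n.$ Moreover, $\sigma_+^2T^2\leq\ell-3\sqrt\ell+16\Lambda_n+8.$ Theorem \ref{stab}, applied with the bounds $\Lambda_n$ and $\sigma_+,$ now shows that on $[-T,T]$
\[
y=\phi_\rho+p+e,\qquad p\in\PP,\qquad|e|_T^2\leq e^{-\sqrt\ell}.
\]
Since $T\leq\ell,$ it follows that
\begin{equation}\label{Jb}
J(\beta)\leq\frac1{2\pi}\int_{-T}^T|t|^{2\beta}|\phi_\rho+e|^2dt\leq3R .
\end{equation}
Hence $\hat\alpha\geq\beta$ for large $n.$

\emph{The correct weight.} Let $\rho^\circ$ be given by \eqref{adest} with $\beta$ in place of $\hat\alpha.$ The Fourier transform of $\rho^\circ-\rho$ is $-\Pi_\beta\phi_\rho+(e-\Pi_\beta e)$ on $[-T,T],$ and $-\phi_\rho$ elsewhere. By \eqref{proj},
\[
\|\rho^\circ-\rho\|\leq(\kappa(\beta)R)^{1/2}T^{-\beta}+O(e^{-\sqrt\ell/2}).
\]
It remains to prove that $\|\rho_n^*-\rho^\circ\|=|(\Pi_{\hat\alpha}-\Pi_\beta)y|_T$ is $o(T^{-\beta}).$

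\emph{The selected weight.} Rescale $[-T,T]$ to $[-1,1].$ The coefficients of $\Pi_\alpha f$ are then obtained by applying the inverse of a Gram matrix, continuous in $\alpha,$ to the three numbers $\Re\int_{-1}^1|t|^{2\alpha}f\bar q\,dt,$ where $q\in\{1,it,t^2\}.$

Suppose that $\hat\alpha\leq\beta+1/\nu.$ By the Cauchy--Schwarz inequality, the norm of $\Pi_\alpha-\Pi_\beta$ from $L^2([-1,1],|t|^{2\beta}dt)$ to $L^2[-1,1]$ tends to zero as $\alpha\downarrow\beta.$ This operator annihilates $\PP.$ Thus we may replace $y$ by $\phi_\rho+e,$ and \eqref{Jb} gives the required bound.

Suppose that $\hat\alpha>\alpha':=\beta+1/\nu.$ We have $(\Pi_\beta-\Pi_{\hat\alpha})y=\Pi_\beta z.$ Since $\alpha'\leq2\beta,$ the description of the coefficients gives
\[
|\Pi_\beta z|_T\lesssim T^{-1/2}\int_{-T}^T|t/T|^{2\beta}|z|dt\lesssim T^{-\alpha'}\Big(\int_{-T}^T|t|^{2\alpha'}|z|^2dt\Big)^{1/2}.
\]
The region $|t|>1$ contributes at most $2\pi J(\hat\alpha)\leq2\pi\log\ell$ to the last integral, and the region $|t|\leq1$ is controlled by \eqref{supz}. Therefore $|\Pi_\beta z|_T\lesssim T^{-\beta-1/\nu}(\log\ell)^2.$ This is $o(T^{-\beta}),$ because $T\gtrsim\sqrt\ell$ and $\nu=(\log\ell)^{1/2}.$
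\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
As in \cite{Fan,G09}, we use hypotheses that differ only at high frequencies and share a heavy-tailed component.

Fix a Schwartz function $w\geq0$ with $w(0)=1,$ $w'(0)=w''(0)=0$ and $\phi_w$ supported in $[-1,1].$ The square of a suitable band-limited function will do. For small $\eta>0$ put $f_j(x)=g_j(x)w(\eta x).$ Then $f_j\geq0$ and $\int(1+|x|)f_j<\infty.$ The function $\phi_{f_j}$ is the convolution of $\phi_{g_j}$ with a kernel supported in $[-\eta,\eta]$ that reproduces quadratic polynomials. Hence $\phi_{f_j}-\phi_{f_1}$ equals some $p_j\in\PP$ on $[-(1-\eta),1-\eta].$ These kernels form an approximate identity, so $f_j\to g_j$ in both $\|\cdot\|$ and $\|\cdot\|_\beta$ as $\eta\to0.$

Fix $\eta$ so small that $\|f_j\|_\beta^2<R_j$ for all $j.$ Let $\chi$ be a Cauchy density whose scale is so large that $\|f_j\|_\beta+\Lambda\|\chi\|_\beta<R_j^{1/2}$ for all $j.$ Put
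\[
T=\frac{1+\eta}{1-\eta}\frac{\sqrt\ell}{\Sigma},\qquad\rho_j(x)=T^{1/2-\beta}f_j(Tx)+\lambda_0\chi(x),
\]
where $\lambda_0=\Lambda-T^{-\beta-1/2}\max_j\int f_j.$ For $|t|\leq(1-\eta)T,$
\[
\phi_{\rho_j}(t)-\phi_{\rho_1}(t)=T^{-\beta-1/2}p_j(t/T)=:\lambda_j-\lambda_1+ia_jt+c_jt^2,
\]
where $\lambda_j=\int\rho_j$ and $a_j,c_j\to0.$ Let $\theta_j=(\gamma_j,\sigma_j^2,\rho_j),$ with
\[
\gamma_j=-a_j,\qquad\sigma_j^2=\Sigma^2+2c_j-2\max_kc_k .
\]
Then $\gamma_j\to0,$ $\Sigma\geq\sigma_j\to\Sigma,$ $\Lambda\geq\lambda_j\to\Lambda$ and $\limsup\|\rho_j\|_\beta^2<R_j.$ So for large $n$ the triplet $\theta_j$ lies in the $j$th class, also in its restricted form. By \eqref{lk}, $\phi_{\theta_j}=\phi_{\theta_1}$ for $|t|\leq(1+\eta)\sqrt\ell/\Sigma.$

Let $q_j$ be the density of $X_1$ under $\theta_j.$ Keeping only the event of exactly one jump, we see that $q_1(x)\gtrsim(1+x^2)^{-1},$ uniformly in large $n.$ The functions $\phi_{\rho_j}$ are uniformly Lipschitz, so $|\phi_{\theta_j}|+|\phi_{\theta_j}'|\lesssim(1+|t|)e^{-\sigma_j^2t^2/2}$ almost everywhere. By Parseval's identity,
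\begin{align*}
\int\frac{(q_j-q_1)^2}{q_1}&\lesssim\int\big(|\phi_{\theta_j}-\phi_{\theta_1}|^2+|\phi'_{\theta_j}-\phi'_{\theta_1}|^2\big)\\
&\lesssim\int_{|t|>(1+\eta)\sqrt\ell/\Sigma}(1+t^2)e^{-t^2\min_k\sigma_k^2}dt=n^{-(1+\eta)^2+o(1)}=o(1/n).
\end{align*}
The laws $P_j$ of the sample therefore merge in total variation, and $\int\min_jdP_j\to1.$ Every $g\in L^2$ satisfies $\av_j\|g-\rho_j\|^2\geq V(\rho_1,\ldots,\rho_m)=T^{-2\beta}V(f_1,\ldots,f_m).$ Hence, for every estimator,
\[
\av_j\ex_{\theta_j}\|\check\rho_n-\rho_j\|^2\geq T^{-2\beta}V(f_1,\ldots,f_m)\int\min_jdP_j .
\]
Divide by $r_n,$ let $n\to\infty,$ and then let $\eta\to0.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{noadapt}]
By Theorem \ref{lower} it suffices to find a compatible family, with only two distinct members, such that
\begin{equation}\label{goal}
V(g_1,\ldots,g_m)>K(\beta)\av_j\|g_j\|_\beta^2 .
\end{equation}
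We can then take $R_1,R_2$ slightly larger than the two squared norms. Put $\varepsilon=1-2\beta$ and $\kappa=\kappa(\beta).$ All limits below are as $\beta\uparrow1/2.$

Let $h^\beta$ be the function whose Fourier transform is a maximiser of $Q$ on $[-1,1]$ and zero elsewhere, normalised by $\|h^\beta\|_\beta=1$ and $\phi_{h^\beta}(0)>0.$ Then $\|h^\beta\|^2=\kappa$ and $|h^\beta(x)|\lesssim1/|x|.$ The top eigenvalue is simple, so $h^\beta\to h^*:=h^{1/2}$ uniformly and in $L^2.$ By Lemma \ref{eigen}, $h^*$ is a positive multiple of
\[
F(x)=(1-c)\frac{\sin x}x+2c\,\frac{\sin x-x\cos x}{x^3},\qquad c=6-\sqrt{21}\in(1.41,1.42).
\]
Here $F(0)=1-c/3>0.52.$ For $|x|\leq\pi$ the second term is nonnegative, so $F\geq-0.42.$ For $|x|\geq\pi$ we have $|F|\leq0.42/\pi+2.84(1+\pi)/\pi^3<0.52.$ Thus
\begin{equation}\label{asym}
\sup(-h^*)<M:=\max h^* .
\end{equation}

\emph{An upper bound on $K.$} We claim that for every $D\in(0,M)$ and all $\beta$ close to $1/2,$
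\begin{equation}\label{Kup}
K(\beta)\leq\kappa(1-\pi\varepsilon D^2).
\end{equation}
Otherwise, along a sequence $\beta\uparrow1/2,$ there are compatible families with $\|g_j\|_\beta\leq1$ and $V\geq\kappa(1-\pi\varepsilon D^2).$ By \eqref{split}, $\|b\|_\beta^2\leq\pi\varepsilon D^2.$ Write $h_j=a_jh^\beta+e_j,$ where $e_j\in\NN$ is orthogonal to $h^\beta$ for $\|\cdot\|_\beta.$ As $h^\beta$ is an eigenvector, $e_j$ is also orthogonal to it in $L^2.$ Moreover, $\|e_j\|^2\leq2\|e_j\|_\beta^2$ for $\beta$ near $1/2,$ by Lemma \ref{eigen}. We have
\[
\av_j(a_j^2+\|e_j\|_\beta^2)\leq1,\qquad\av_j(\kappa a_j^2+\|e_j\|^2)=V\geq\kappa-o(1).
\]
Since $\kappa(1/2)>2,$ these force $\av_j\|e_j\|^2\to0$ and $\av_ja_j^2\to1.$ In addition, $\av_ja_j=0$ and $|a_j|\leq\|g_j\|_\beta+\|b\|_\beta\leq1+o(1).$ The empirical law of the $a_j$ therefore tends to the uniform law on $\{-1,1\}.$ So we can select an index $j,$ depending on $\beta,$ such that $h_j\to-h^*$ in $L^2.$

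For any bounded probability density $W,$ the inequality $b\geq-h_j$ now gives
\[
\int h^*W\leq\liminf\int bW\leq\liminf\|b\|_\beta\Big(\frac1{\pi\varepsilon}+\|W\|^2\Big)^{1/2}\leq D .
\]
Concentrating $W$ near a maximum of $h^*$ yields $M\leq D.$ This contradiction proves \eqref{Kup}.

\emph{An asymmetric family.} By \eqref{asym} we can fix $a>1,$ with $a^2$ rational, and $D_0<M$ such that $\sup\max\{h^*/a,-ah^*\}<D_0.$ With $w_A$ as in the proof of Theorem \ref{value}, put
\[
b_1=\varepsilon\int_{\varepsilon^{-2}}^{\exp(\varepsilon^{-2})}A^{-\varepsilon-1}w_A\,dA,\qquad b_2(x)=C\varepsilon(1+\varepsilon^2x^2)^{-1/2}.
\]
Both functions lie in $H^\beta.$ For $|x|\leq1/\varepsilon$ we have $b_1(x)\geq(\varepsilon^{2\varepsilon}-e^{-1/\varepsilon})/(1+\varepsilon^2),$ which tends to one. For $|x|\geq1/\varepsilon$ we have $b_2(x)\geq a|h^\beta(x)|,$ if the constant $C$ is large enough. Thus $b=D_0b_1+b_2$ satisfies $b\geq\max\{h^\beta/a,-ah^\beta\}$ for $\beta$ near $1/2.$

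Next,
\[
0\leq\phi_{b_1}(t)\leq\pi\varepsilon\min\{\Gamma(1-\varepsilon)|t|^{\varepsilon-1},e^{-|t|}/|t|\}.
\]
Using the first bound for $|t|\leq1$ and the second for $|t|>1,$ we get $\|b_1\|_\beta^2\leq\pi\varepsilon(1+o(1)).$ By scaling, $\|b_2\|_\beta^2=O(\varepsilon^{2-\varepsilon}).$ Hence $\|b\|_\beta^2\leq\pi\varepsilon D_0^2(1+o(1)).$

Form a family from copies of $b+ah^\beta$ and $b-h^\beta/a$ in the proportion $1:a^2.$ It is compatible and has mean $b.$ It satisfies $V=\kappa$ and $\av_j\|g_j\|_\beta^2=1+\|b\|_\beta^2.$ Applying \eqref{Kup} with $D\in(D_0,M),$ we obtain \eqref{goal} for all $\beta$ close to $1/2.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{known}]
Replace $\PP$ by the span $\PP_0$ of those among $it,t^2,1$ that correspond to the unknown ones among $\gamma,\sigma,\lambda.$ Restrict the pilot and the set $S$ to the subclass. For two triplets in the subclass, the polynomial $p$ constructed in the proof of Theorem \ref{stab} lies in $\PP_0.$ If the family in Theorem \ref{lower} is compatible with respect to $\PP_0,$ then the triplets $\theta_j$ built in its proof have the prescribed values of the known parameters.

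The proofs of Theorems \ref{main} and \ref{value}(i) therefore apply unchanged. They give $k=\max_{\PP_0\setminus\{0\}}Q$ when $\PP_0\neq\{0\}.$ When $\PP_0=\{0\},$ they give $k=1,$ by the first paragraph of the proof of Theorem \ref{value}. Finally, the even and odd parts separate, and $Q(1)=1+2\beta,$ $Q(it)=1+2\beta/3$ and $Q(t^2)=1+2\beta/5.$
\end{proof}

\end{document}
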